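\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bbm}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\s}{\overline{\mathcal{S}}^{\downarrow}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbbm{1}_{\{#1\}}}
\newcommand{\seg}[2]{[\![#1,#2]\!]}
\newcommand{\dimH}{\dim_{\mathcal{H}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\type}{type}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{\textsc{On the Hausdorff dimension of multi-type self-similar fragmentation trees: a proof by first moments}}
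\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The genealogy of a multi-type fragmentation process with index of self-similarity $\alpha<0$ is a random $\R$-tree. Stephenson \cite{Steph18} showed that, under a Malthusian hypothesis and on the event of survival, its leaves have Hausdorff dimension $p^*/|\alpha|$, where $p^*$ is the Malthusian exponent.

We give a short proof of this theorem under the same assumptions. The upper bound uses one ball for each integer, and the lower bound is a union bound for a percolation on the fragments, in the manner of Lyons \cite{Lyons}. No measure on the tree and no spine decomposition are needed.
\end{abstract}

\section*{Introduction}

A \emph{multi-type self-similar fragmentation} is a system of particles, each with a mass in $(0,1]$ and a type in $\{1,\ldots,K\}$, which erode and break apart independently. The type of a particle decides how it does so, while its mass $x$ sets the speed, which is proportional to $x^{\alpha}$. The system is a time-change of a \emph{homogeneous} one, with $\alpha=0$, for which
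\[
\E\Big[\sum_{\text{particles at time }t}(\text{mass})^p\Big]\quad\text{is of order}\quad e^{-t\lambda(p)}
\]
for an explicit increasing function $\lambda$. The zero $p^*$ of $\lambda$ is the \emph{Malthusian exponent}.

When $\alpha<0$, the family tree of the particles is a random $\R$-tree $\T$. Haas and Miermont \cite{HM04} built it for conservative fragmentations with one type and found, under a regularity condition, that its leaves have dimension $1/|\alpha|$. Stephenson obtained the formula $p^*/|\alpha|$, first allowing loss of mass \cite{Steph13} and then several types \cite{Steph18}. Formulas of the same kind were proved by Rembart and Winkel \cite{RW} for recursively built trees, and by Bertoin, Curien and Riera \cite{BCR} and Curien, Hu and Qian \cite{CHQ} for self-similar Markov trees.

The lower bounds in these works rest on Frostman's method, applied to a random measure on the leaves. In \cite{Steph18} this measure is made from limits of additive martingales, and its energy is estimated through a spine decomposition and the negative moments of an exponential functional. This is done for truncated dislocation measures, and one must then show that the Malthusian exponents and extinction probabilities of the truncated processes converge. The upper bound there uses stopping lines, the compactness of $\T$, exponential tails for its height, and the moments of a Markov additive process at its death time.

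\medskip

Our purpose is to prove the theorem of \cite{Steph18}, which is Theorem \ref{dimension} below, without these tools. Erosion, loss of mass, infinite splitting rates and splittings into infinitely many pieces are all allowed, and none needs separate treatment. The only quantitative input is the first moment estimate displayed above. For $p>p^*$, its integral over time is finite, and this controls a covering of the leaves. For $p<p^*$, it shows that a percolation which reaches certain particles with probability $(\text{mass})^p$ is supercritical. A union bound shows that this percolation would die out if the leaves had dimension less than $p/|\alpha|$.

\medskip

Sections 1 and 2 describe the process and its tree. The theorem is stated and proved in Section 3.

\medskip

\textit{On the origin of the ideas:} bounding a dimension from below by percolation is a method of Hawkes \cite{Hawkes} and Lyons \cite{Lyons}; see \cite[Chapters 5 and 15]{LP} for an account which covers the random fractals of Falconer \cite{Falconer} and Mauldin and Williams \cite{MW}. Galton--Watson trees embedded in a homogeneous fragmentation were used by Berestycki \cite{Berestycki} to compute multifractal spectra. Covering the leaves by the subtrees which grow from successive branches is familiar for trees built by gluing segments, see \cite{CH,BCR}, and bounding the height by an integral of the largest mass is an idea found in \cite{BertoinAB,H03,Steph18}. What we add is the way these methods are fitted to $\T$, namely the comparison \eqref{comparison} and the deterministic separation estimate of Lemma \ref{separation}. No result of \cite{Steph18} is used.

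\medskip

\textit{Conventions:} we write $\N=\{1,2,\ldots\}$ and $[K]=\{1,\ldots,K\}$. The letters $i,j$ stand for types and $k,l,m$ for elements of $\N$. The index $\alpha<0$ is fixed, and $a=|\alpha|$.

\section{Multi-type fragmentations and their first moments}

\subsection{The homogeneous process}

Let $\s$ be the set of lexicographically nonincreasing sequences $\bar{\mathbf{s}}=(s_n,i_n)_{n\in\N}$ such that $s_n\geq0$ and $s_0:=1-\sum_{n\geq1}s_n\geq0$, with $i_n\in[K]$ if $s_n>0$ and $i_n=0$ otherwise. For each type $i$ we are given an erosion rate $c_i\geq0$ and a dislocation measure $\nu_i$ on $\s$ satisfying
\begin{equation}\label{integrability}
\int_{\s}\big(1-s_1\ind{i_1=i}\big)\,\nu_i(\dd\bar{\mathbf{s}})<\infty .
\end{equation}

From these data, Bertoin \cite{Ber08} uses Poisson point processes to construct the \emph{homogeneous fragmentation} $\overline{\Pi}$. It is a right-continuous family of finer and finer partitions $\Pi(t)$ of $\N$, whose non-singleton blocks carry types, and under $\pr_i$ it starts from the single block $\N$ with type $i$. A block of type $j$ is hit by $\bar{\mathbf{s}}$ at rate $\nu_j(\dd\bar{\mathbf{s}})$. Its elements then draw independent labels, equal to $n\geq0$ with probability $s_n$. Those with label $n\geq1$ form a block of type $i_n$, and those with label $0$ become singletons. In addition, each element of a block of type $j$ becomes a singleton at rate $c_j$.

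The \emph{mass} of a block $B$ is $|B|=\lim_n\#(B\cap\{1,\ldots,n\})/n$. We write $X_k(t)$ for the mass of the block containing $k$ at time $t$. It is a nonincreasing, right-continuous function of $t$. We say that $\overline{\Pi}$ \emph{survives} if $\Pi(t)$ has a non-singleton block for every $t$. Two standard properties of the construction will be used, see \cite{Ber08} and \cite[Chapters 2 and 3]{BertoinBook}.

\begin{itemize}
\item \emph{Paintbox property.} At a fixed time, almost surely, every non-singleton block has positive mass. Given the masses and types of the blocks, the integer $1$ falls in each of them with probability equal to its mass.
\item \emph{Fragmentation property.} Let $T$ be a stopping time of the natural filtration $(\F_t)$. Given $\F_T$, on $\{T<\infty\}$, the blocks $B$ of $\Pi(T)$ with positive mass evolve independently. Once $B$ is identified with $\N$ in increasing order, its evolution has law $\pr_{\type(B)}$, with all masses multiplied by $|B|$.
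\end{itemize}

The second property is the strong Markov property of the driving Poisson processes. As in \cite{Steph18}, the fragmentation is assumed \emph{irreducible}: the directed graph on $[K]$ with an edge from $i$ to $j$ when $\nu_i(\{\exists n:\,i_n=j\})>0$ is strongly connected.

\subsection{The Malthusian exponent}

For $p\geq0$, define a matrix by
\begin{equation}\label{matrix}
\big(\mathbf{\Phi}(p-1)\big)_{i,j}=pc_i\ind{i=j}+\int_{\s}\Big(\ind{i=j}-\sum_{n\geq1}s_n^{p}\ind{i_n=j}\Big)\nu_i(\dd\bar{\mathbf{s}}).
\end{equation}
When its entries are finite, we let $\lambda(p)$ be the smallest real part of its eigenvalues. The Malthusian hypothesis of \cite[Theorem 4.1]{Steph18} reads
\begin{equation}\tag{$\mathbf{H}$}\label{H}
\text{there is }p_0\in[0,1]\text{ such that }\lambda(p_0)\text{ is defined and }\lambda(p_0)<0,
\end{equation}
and we assume it from now on.

We need the Perron--Frobenius theorem in the following form \cite[Chapters 1 and 2]{Seneta}. Let $\mathbf{A}$ be irreducible with nonnegative off-diagonal entries, and let $r(\mathbf{A})$ be the largest real part of its eigenvalues. Then $e^{-tr(\mathbf{A})}e^{t\mathbf{A}}$ converges, as $t\to\infty$, to a matrix with positive entries. Moreover $r(\mathbf{A})<r(\mathbf{A}')$ if $\mathbf{A}\leq\mathbf{A}'$ entrywise and $\mathbf{A}\neq\mathbf{A}'$.

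\begin{lem}\label{mean}
Let $p>0$ be such that $\lambda(p)$ is defined. For all types $i$ and $j$, the function
\[
t\mapsto e^{t\lambda(p)}\,\E_i\Big[\sum_{B\in\Pi(t)}|B|^p\ind{\type(B)=j}\Big]
\]
is bounded on $[0,\infty)$ and has a positive limit at infinity.
\end{lem}

\begin{proof}
This is the tagged fragment computation of \cite{Ber08}. Let $J(t)$ be the type of the block containing $1$. By the construction and the law of large numbers, while $J=i$, the mass $X_1$ decays at exponential rate $c_i$, the pair $(X_1,J)$ jumps to $(s_nX_1,i_n)$ at rate $s_n\nu_i(\dd\bar{\mathbf{s}})$, and it is killed at rate $c_i+\int s_0\,\dd\nu_i$. So $(-\log X_1,J)$ is a killed Markov additive process, whose matrix Laplace exponent at $q$ has entries
\[
\Big(qc_i+c_i+\int_{\s}s_0\,\dd\nu_i\Big)\ind{i=j}+\int_{\s}\sum_{n\geq1:\,s_n>0}s_n\big(\ind{i=j}-s_n^{q}\ind{i_n=j}\big)\dd\nu_i=\big(\mathbf{\Phi}(q)\big)_{i,j}.
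\]
For such a process, $\E_i[X_1(t)^q;J(t)=j]=(e^{-t\mathbf{\Phi}(q)})_{i,j}$ at every real $q$ where the exponent is finite \cite[Proposition XI.2.2]{Asmussen}, killing being a jump to an extra absorbing type. By the paintbox property, the expectation in the statement is this quantity for $q=p-1$. It remains to apply the Perron--Frobenius theorem to $-\mathbf{\Phi}(p-1)$.
\end{proof}

\begin{lem}\label{exponent}
The function $\lambda$ is defined, continuous and strictly increasing on $[p_0,\infty)$, and it has a zero $p^*\in(p_0,1]$.
\end{lem}

\begin{proof}
The integrand in \eqref{matrix} is nondecreasing in $p$, integrable at $p_0$, and at most $(p\vee1)(1-s_1\ind{i_1=i})$. By \eqref{integrability} and dominated convergence, the entries of $\mathbf{\Phi}(p-1)$ are finite, continuous and nondecreasing on $[p_0,\infty)$. In particular $\lambda$ is continuous. The total mass is at most $1$, so Lemma \ref{mean} gives $\lambda(1)\geq0$, and $\lambda$ vanishes somewhere in $(p_0,1]$.

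Since $\lambda$ is not constant, either some $c_i$ is positive or some $\nu_i$ charges $\{\exists n\geq1:\,0<s_n<1\}$. In both cases some entry of $\mathbf{\Phi}(p-1)$ is strictly increasing in $p$, and hence so is $\lambda$.
\end{proof}

\subsection{The largest fragment}

Let $X_*(t)=\sup_kX_k(t)$ and $Z=\int_0^\infty X_*(t)^a\,\dd t$.

\begin{lem}\label{largest}
Under each $\pr_i$, the variable $Z$ has finite moments of all positive orders.
\end{lem}

\begin{proof}
Take any $q\geq1$ with $aq>p^*$. As $X_*(t)^{aq}\leq\sum_{B\in\Pi(t)}|B|^{aq}$, Minkowski's inequality and Lemma \ref{mean} give a constant $C$ such that
\[
\E_i[Z^q]^{1/q}\leq\int_0^\infty\E_i\big[X_*(t)^{aq}\big]^{1/q}\dd t\leq C\int_0^\infty e^{-t\lambda(aq)/q}\,\dd t<\infty.\qedhere
\]
\end{proof}

We discard the null event $\{Z=\infty\}$. Being nonincreasing, $X_*(t)$ then tends to $0$.

\section{The fragmentation tree and its leaves}

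An \emph{$\R$-tree} is a metric space $(\T,d)$ in which any two points $x,y$ are joined by a unique arc $\seg{x}{y}$, this arc being isometric to a real segment. Given a root $\rho$, we set $ht(x)=d(\rho,x)$ and define $x\wedge y$ by $\seg{\rho}{x}\cap\seg{\rho}{y}=\seg{\rho}{x\wedge y}$. The set $\LL(\T)$ of \emph{leaves} consists of the points other than $\rho$ whose removal does not disconnect $\T$.

Let $D_{k,l}$ be the time at which $k$ and $l$ separate in $\overline{\Pi}$, with $D_{k,k}=\infty$. Thus $k$ and $l$ share a block at time $t$ exactly when $t<D_{k,l}$. The $\alpha$-self-similar fragmentation is obtained from $\overline{\Pi}$ by the Lamperti time-change: what happens to the block of $k$ at time $t$ now happens at time
\[
h_k(t)=\int_0^tX_k(r)^a\,\dd r.
\]
In that process, $k$ and $l$ separate at time $h_k(D_{k,l})$, and $k$ becomes a singleton at time $h_k(\infty)$. The \emph{fragmentation tree} is accordingly the complete rooted $\R$-tree $\T$, with marked points $(Q_k)_{k\in\N}$, such that $\bigcup_k\seg{\rho}{Q_k}$ is dense and
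\begin{equation}\label{tree}
ht(Q_k\wedge Q_l)=h_k(D_{k,l})=h_l(D_{k,l})\qquad\text{for all }k,l\in\N.
\end{equation}
It is obtained by gluing segments according to \eqref{tree} and taking the completion \cite[Section 3.2]{Steph13}. Subtracting heights gives
\begin{equation}\label{distances}
d\big(Q_l,\seg{\rho}{Q_k}\big)=\int_{D_{k,l}}^\infty X_l(t)^a\,\dd t,\qquad
d(Q_k,Q_l)=\int_{D_{k,l}}^\infty\big(X_k(t)^a+X_l(t)^a\big)\dd t.
\end{equation}

\begin{lem}\label{leaves}
Let $\LL_0=\T\setminus\bigcup_k\seg{\rho}{Q_k}$ and $\LL_1=\LL_0\cup\{Q_k,k\in\N\}$. Then $\LL_0\subseteq\LL(\T)\subseteq\LL_1$.
\end{lem}

\begin{proof}
If $x\in\LL_0$, then $\T\setminus\{x\}$ contains the dense connected set $\bigcup_k\seg{\rho}{Q_k}$, so it is connected. If $x\notin\LL_1$, then $x$ is the root or separates the root from some $Q_k$.
\end{proof}

\section{Hausdorff dimension of the leaves}

The Hausdorff dimension $\dimH(F)$ of $F\subseteq\T$ is the infimum of those $\gamma>0$ for which $F$ has countable coverings $(E_n)$ with $\sum_n\diam(E_n)^\gamma$ arbitrarily small. Countable sets do not affect it, so $\LL_0$, $\LL(\T)$ and $\LL_1$ have the same dimension.

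\begin{thm}[Stephenson {\cite[Theorem 4.1]{Steph18}}]\label{dimension}
Let $\overline{\Pi}$ be an irreducible homogeneous fragmentation satisfying \eqref{H}, and let $\T$ be the associated tree with index $\alpha<0$. Then $\lambda$ has a zero $p^*\in(0,1]$ and, for each type $i$, $\pr_i$-almost surely on the event that $\overline{\Pi}$ survives,
\[
\dimH(\LL(\T))=\frac{p^*}{|\alpha|}.
\]
\end{thm}

The existence of $p^*$ is Lemma \ref{exponent}. The formula follows from Propositions \ref{upper} and \ref{lower} below, on letting $p$ tend to $p^*$ along a sequence from each side.

\subsection{The upper bound}

\begin{prop}\label{upper}
If $p>p^*$, then $\dimH(\LL_0)\leq p/a$ almost surely.
\end{prop}

\begin{proof}
Let $\beta_1=0$ and $\beta_k=\max_{m<k}D_{k,m}$ for $k\geq2$. Then $\beta_k\leq t$ exactly when $k$ is the least element of its block at time $t$, so $\beta_k$ is a stopping time. Let $B_k$ be the block of $k$ at time $\beta_k$, and set
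\[
Z_k=\int_{\beta_k}^\infty\sup_{l\in B_k}X_l(t)^a\,\dd t,\qquad Y_k=\int_{\beta_k}^\infty X_k(t)^p\,\dd t,
\]
both being $0$ if $\beta_k=\infty$. We shall cover $\LL_0$ by the closed balls with centres $Q_k$ and radii $2Z_k$.

\smallskip

\emph{The radii.} We have $Z_1=Z$ and, by right-continuity, $Y_1>0$. Hence $C=\max_j\E_j[Z_1^{p/a}]/\E_j[Y_1]$ is finite by Lemma \ref{largest}. Condition on $\F_{\beta_k}$, with $\beta_k<\infty$. If $|B_k|=0$ then $Z_k=Y_k=0$. Otherwise, since $k=\min B_k$, the fragmentation property shows that $(Z_k^{p/a},Y_k)$ is $|B_k|^p$ times a copy of $(Z_1^{p/a},Y_1)$ under $\pr_{\type(B_k)}$. Therefore
\begin{equation}\label{comparison}
\E_i\big[Z_k^{p/a}\big]\leq C\,\E_i[Y_k].
\end{equation}
Each block of $\Pi(t)$ contains exactly one $k$ with $\beta_k\leq t$. Summing over $k$, and using Lemma \ref{mean} with $\lambda(p)>0$, we obtain
\[
\E_i\Big[\sum_kZ_k^{p/a}\Big]\leq C\int_0^\infty\E_i\Big[\sum_{B\in\Pi(t)}|B|^p\Big]\dd t<\infty.
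\]

\emph{The covering.} Let $x\in\LL_0$ and $g(k)=ht(x\wedge Q_k)$. The numbers $ht(x)-g(k)=d(x,\seg{\rho}{Q_k})$ are positive and, by density, have infimum $0$. So there are infinitely many \emph{records}, that is, integers $k\geq2$ with $g(k)>g(m)$ for all $m<k$, and $x\wedge Q_k\to x$ along them.

In any rooted tree, $g(m)<g(k)$ implies $Q_m\wedge Q_k=x\wedge Q_m$. If $k<l$ are records, \eqref{tree} thus gives
\[
h_k(D_{k,m})=g(m)<g(k)=h_k(D_{k,l})\qquad\text{for all }m<k.
\]
Hence $\beta_k<D_{k,l}$, so $l\in B_k$, and $d(Q_k,Q_l)\leq2Z_k$ by \eqref{distances}. The point $x\wedge Q_l$ lies on $\seg{Q_k\wedge Q_l}{Q_l}$, so it is also within distance $2Z_k$ of $Q_k$. Letting $l\to\infty$ along the records, we get $d(x,Q_k)\leq2Z_k$.

Every point of $\LL_0$ therefore belongs to infinitely many of our balls. For each $n$, those with index $k\geq n$ cover $\LL_0$, and $\sum_{k\geq n}(4Z_k)^{p/a}\to0$ almost surely as $n\to\infty$.
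\end{proof}

\subsection{The lower bound by percolation}

\begin{prop}\label{lower}
If $p_0<p<p^*$, then $\dimH(\LL_1)\geq p/a$ almost surely on the event that $\overline{\Pi}$ survives.
\end{prop}

Since $\lambda(p)<0$, we can choose first $\tau>0$ by Lemma \ref{mean}, and then $\veps\in(0,1)$ by monotone convergence, so that
\begin{equation}\label{supercritical}
\E_j\Big[\sum_{B\in\Pi(\tau)}|B|^p\ind{\type(B)=j,\ |B|\geq\veps}\Big]>1\qquad\text{for all }j\in[K].
\end{equation}

A \emph{cell} of generation $n\geq0$ is a block of $\Pi(n\tau)$ with positive mass, cells of different generations being regarded as distinct. The \emph{children} of a cell $u$ are the cells $v\subseteq u$ of the next generation such that
\[
\type(v)=\type(u)\qquad\text{and}\qquad|v|\geq\veps|u|.
\]
There are at most $1/\veps$ of them. A \emph{ray} is an infinite sequence of cells $\omega=(u_n)_{n\geq n_0}$, indexed by generation, in which $u_{n+1}$ is a child of $u_n$. Our first lemma is deterministic: two rays which part at a cell end far from each other, at the scale of that cell.

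\begin{lem}\label{separation}
Each ray $\omega$ can be given an endpoint $\pi(\omega)\in\LL_1$ so that, whenever two distinct rays $\omega,\omega'$ start from the same cell and $w$ is their last common cell,
\[
d\big(\pi(\omega),\pi(\omega')\big)\geq\tau\veps^{2a}|w|^a.
\]
\end{lem}

\begin{proof}
Let $\omega=(u_n)$ and $k_n=\min u_n$. For $N>n$, both $k_n$ and $k_N$ belong to $u_n$, so \eqref{distances} gives $d(Q_{k_n},Q_{k_N})\leq2\int_{n\tau}^\infty X_*(t)^a\dd t$. As $Z<\infty$, the sequence $(Q_{k_n})$ is Cauchy, and we call its limit $\pi(\omega)$.

Suppose that $k\notin u_n$. For $N>n$ we have $D_{k,k_N}\leq n\tau$, while $X_{k_N}\geq|u_{n+1}|$ on $[n\tau,(n+1)\tau]$. Using \eqref{distances} and letting $N\to\infty$,
\begin{equation}\label{far}
d\big(\pi(\omega),\seg{\rho}{Q_k}\big)\geq\tau|u_{n+1}|^a\qquad\text{for all }k\notin u_n.
\end{equation}
If $\bigcap_nu_n$ is empty, this shows that $\pi(\omega)\in\LL_0$. If not, the nondecreasing sequence $(k_n)$ is bounded and $\pi(\omega)$ is one of the $Q_k$.

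Finally, let $\omega'=(u'_n)$ and let $w=u_{n-1}=u'_{n-1}$ be the last common cell. Then $u_n$ and $u'_n$ are disjoint, so \eqref{far} applies to $k=\min u'_N$ for all $N\geq n$. Letting $N\to\infty$ gives $d(\pi(\omega),\pi(\omega'))\geq\tau|u_{n+1}|^a$, and $|u_{n+1}|\geq\veps^2|w|$.
\end{proof}

We now percolate. Let $(U_{n,k})_{n,k\in\N}$ be independent uniform variables on $[0,1]$, independent of $\overline{\Pi}$. If $v$ is a child of $u$ and has generation $n$, declare the edge from $u$ to $v$ \emph{open} when
\[
U_{n,\min v}\leq\big(|v|/|u|\big)^p.
\]
A ray is open if all its edges are, and we let $O$ be the event that some ray is open. The \emph{cluster} of a cell is the set of its descendants along open edges. By K\"onig's lemma, $O$ is also the event that some cluster is infinite.

\begin{lem}\label{percolates}
Almost surely, if $\overline{\Pi}$ survives, then $O$ occurs.
\end{lem}

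\begin{proof}
Let $\G_n$ be generated by $\F_{n\tau}$ and the $U_{n',k}$ with $n'\leq n$. By the fragmentation property, given $\G_n$, the cluster of a cell of generation $n$ and type $j$ is a one-type Galton--Watson tree. Its offspring law depends only on $j$, and its mean is the left-hand side of \eqref{supercritical}. It is thus infinite with some probability $\delta_j>0$. Consequently $\pr_i[O\mid\G_n]\geq\min_j\delta_j$ on the event that generation $n$ has a cell. By the paintbox property, on survival this holds for every $n$ almost surely. We conclude by L\'evy's zero-one law, which says that $\pr_i[O\mid\G_n]\to\mathbbm{1}_O$ almost surely.
\end{proof}

\noindent\textit{Proof of Proposition \ref{lower}.} Fix a realisation of $\overline{\Pi}$, and write $P$ for probability with respect to the $U_{n,k}$ alone. By Lemma \ref{percolates} and Fubini's theorem, $P[O]=1$ for almost every realisation which survives. It is therefore enough to show that $\dimH(\LL_1)<p/a$ implies $P[O]=0$.

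Fix a cell $u$ and let $C_u=\tau^{-p/a}\veps^{-2p}|u|^{-p}$. We claim that, for every $E\subseteq\T$,
\begin{equation}\label{hitting}
P\big[\text{some open ray from }u\text{ has its endpoint in }E\big]\leq C_u\diam(E)^{p/a},
\end{equation}
where the left-hand side may be read as an outer probability. Let $R$ be the set of all rays from $u$, open or not, with endpoint in $E$. It does not depend on the $U_{n,k}$, and we may assume it is nonempty. If a cell $w$ lies on every ray of $R$, then the event in \eqref{hitting} requires the path from $u$ to $w$ to be open. The product of the edge probabilities telescopes, so this has probability $(|w|/|u|)^p$. There are two cases.
\begin{itemize}
\item If $R$ consists of one ray, then $|w|$ can be made arbitrarily small, because $X_*(t)\to0$.
\item Otherwise, take for $w$ the last cell common to all the rays of $R$. Two of them part at $w$, so Lemma \ref{separation} gives $\diam(E)\geq\tau\veps^{2a}|w|^a$, that is, $(|w|/|u|)^p\leq C_u\diam(E)^{p/a}$.
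\end{itemize}
This proves \eqref{hitting}.

All endpoints lie in $\LL_1$. For any countable covering $(E_n)$ of $\LL_1$, the union bound thus gives
\[
P[\text{some ray from }u\text{ is open}]\leq C_u\sum_n\diam(E_n)^{p/a}.
\]
If $\dimH(\LL_1)<p/a$, the sum can be made arbitrarily small, so this probability is $0$. There are countably many cells $u$, and hence $P[O]=0$.
\qed

\end{document}
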